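\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\II}{\operatorname{II}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}

\title[Positive Ricci Curvature in Codimension Two]
{Exotic Spheres and Unbounded Topology for Compact Submanifolds with Positive Ricci Curvature in Codimension Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A compact simply connected Euclidean submanifold of codimension two with nonnegative sectional curvature is diffeomorphic to a sphere or to a product of two spheres. We prove that neither the smooth nor the topological part of this statement survives for positive Ricci curvature. In every sufficiently large odd dimension $n$, an exotic sphere embeds in $\R^{n+2}$ with $\Ric>(1-C/\log n)(n-1)H^2$, where $H$ is the mean curvature. Hence no Ricci pinching ratio independent of the dimension forces a topological sphere to be standard. In every dimension $n\geq4$, connected sums of arbitrarily many copies of $S^p\times S^{n-p}$, $2\leq p\leq n-2$, embed in $\R^{n+2}$ with positive Ricci curvature. The codimension is optimal in both results.
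\end{abstract}

\maketitle

\section{Introduction}\label{sec1}
In 1970, Weinstein \cite{We70} discovered that a positively curved submanifold $M^n$ of $\R^{n+2}$ has positive curvature operator.
In 1978, Moore \cite{Mo78} showed that such a submanifold is a homotopy sphere if it is compact and $n\geq3$. By the theorem of B\"ohm-Wilking \cite{BW08}, it is in fact the standard sphere.
Baldin-Mercuri \cite{BM80} extended Moore's method to nonnegative sectional curvature, and Florit-Ziller \cite{FZ16} refined their classification.
For simply connected manifolds the outcome reads as follows.

\begin{thm}\label{known}$($\cite{FZ16}$)$
Let $M^n$, $n\geq3$, be a compact simply connected manifold with nonnegative sectional curvature which is isometrically immersed in $\R^{n+2}$. Then $M$ is diffeomorphic to $S^n$ or to $S^p\times S^{n-p}$ for some $2\leq p\leq n-2$.
\end{thm}

In codimension one the Ricci curvature already suffices for a conclusion of this kind, because a compact Euclidean hypersurface with $\Ric>0$ is convex.
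In arbitrary codimension it suffices when it is pinched in terms of the length $H$ of the normalized mean curvature vector.
Xu-Gu \cite{XG13} proved that a compact Euclidean submanifold of dimension $n\geq4$ with $\Ric>(n-2)H^2$ is homeomorphic to a sphere. They conjectured that it is diffeomorphic to the standard one, and proved this under a stronger pinching condition. The equality case was analysed by Dajczer-Vlachos \cite{DV23}.
A round sphere has $\Ric=(n-1)H^2$, so the pinching ratios in these results tend to $1$ as $n\rightarrow\infty$.
Products of spheres show that this is unavoidable for the topological conclusion, but they say nothing about smooth structures.
We are thus led to two questions which, to our knowledge, have not been answered.
\begin{itemize}
\item[$(1)$] Is there a constant $\delta<1$, independent of $n$, such that every topological sphere embedded in $\R^{n+2}$ with $\Ric>\delta(n-1)H^2$ is standard?
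\item[$(2)$] Are the Betti numbers of compact submanifolds $M^n\subset\R^{n+2}$ with $\Ric>0$ bounded in terms of $n$?
\end{itemize}

We answer both in the negative. For integers $d_1,\cdots,d_r\geq2$ and $k\geq2$, let $\Sigma_k(d_1,\cdots,d_r)$ be the Brieskorn manifold
$$\Big\{(z,v)\in\CC^k\times\CC^r:\ z_1^2+\cdots+z_k^2+v_1^{d_1}+\cdots+v_r^{d_r}=0,\ |z|^2+|v|^2=1\Big\}.$$
Its dimension is $n=2k+2r-3$. Our main theorem is the following.

\begin{thm}\label{ThmA}
Given $d_1,\cdots,d_r\geq2$, there are constants $C$ and $k_0$ such that, for every $k\geq k_0$, the manifold $\Sigma_k(d_1,\cdots,d_r)$ has a smooth embedding in $\R^{n+2}$ whose induced metric satisfies
\begin{equation*}\label{pinch}
\Ric>\Big(1-\frac{C}{\log n}\Big)(n-1)H^2>0.\tag{$*$}
\end{equation*}
\end{thm}

The next corollary settles question (1). In high dimensions it also shows that pinched exotic spheres exist in codimension two whenever differential topology allows it.

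\begin{cor}\label{CorA}
There are absolute constants $C$ and $n_0$ such that the following are equivalent for $n\geq n_0$:
\begin{itemize}
\item[$(1)$] some exotic $n$-sphere embeds in $\R^{n+2}$ so that \eqref{pinch} holds;
\item[$(2)$] some exotic $n$-sphere embeds in $\R^{n+2}$;
\item[$(3)$] $n$ is odd.
\end{itemize}
\end{cor}

Abstract metrics of positive Ricci curvature on these spheres are well known \cite{BGN03, He75, Wr97}. In particular, the idea of making the Ricci curvature of a Brieskorn manifold positive by appending many squares to its equation is due to Hern\'andez \cite{He75}.
The natural Euclidean embedding of a Brieskorn manifold has codimension three. What is new here is that the codimension is lowered to the least possible value, with a pinching ratio tending to $1$.
We do not compute $n_0$, and our argument does not decide the low dimensions, such as $n=7$.

Question (2) has a negative answer in every dimension $n\geq4$.

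\begin{thm}\label{ThmB}
Let $n\geq4$, $2\leq p\leq n-2$ and $\ell\geq1$. Then the connected sum of $\ell$ copies of $S^p\times S^{n-p}$ has a smooth embedding in $\R^{n+2}$ with positive Ricci curvature.
\end{thm}

Abstract metrics of positive Ricci curvature on these manifolds were found by Sha-Yang \cite{SY91}; see also Anderson \cite{An90} for $n=4$. Our proof consists in showing that the surgery of Sha-Yang can be carried out inside $\R^{n+2}$.
In dimension four this leads to a complete topological characterization.

\begin{cor}\label{CorB}
A compact simply connected smooth $4$-manifold is homeomorphic to a manifold immersed in $\R^6$ with positive Ricci curvature if and only if it is homeomorphic to $S^4$ or to a connected sum of copies of $S^2\times S^2$.
\end{cor}

Section \ref{sec2} fixes notation and collects five lemmas, the last of which is the curvature estimate behind Theorem \ref{ThmA}.
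The theorems and corollaries are deduced from them in Section \ref{sec3}.

\section{Preliminaries}\label{sec2}
Let $M^n\rightarrow\R^{n+2}$ be an isometric immersion with second fundamental form $\II$, and put $\cH=\frac1n\operatorname{tr}\II$ and $H=|\cH|$. Denote by $A_1,A_2$ the shape operators for an orthonormal basis of the normal space. For a unit tangent vector $X$, the Gauss equation gives
\begin{equation}\label{Gauss}
\Ric(X,X)=n\langle\II(X,X),\cH\rangle-|A_1X|^2-|A_2X|^2.
\end{equation}

We write $ds_a^2$ for the metric of the unit sphere $S^a$. The Ricci tensor of a doubly warped metric
\begin{equation}\label{warp}
dt^2+f(t)^2ds_a^2+h(t)^2ds_b^2
\end{equation}
is diagonal, and its eigenvalues along $\partial_t$, $S^a$ and $S^b$ are
\begin{equation}\label{Ricwarp}
\begin{aligned}
R_0&=-a\frac{f''}{f}-b\frac{h''}{h},\\
R_1&=-\frac{f''}{f}+(a-1)\frac{1-f'^2}{f^2}-b\frac{f'h'}{fh},\\
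R_2&=-\frac{h''}{h}+(b-1)\frac{1-h'^2}{h^2}-a\frac{f'h'}{fh}.
\end{aligned}
\end{equation}

The first two lemmas serve for Theorem \ref{ThmB}. The warping functions in Lemma \ref{handle} are of the type used in \cite{SY91}, and for $a=1$ they describe a Riemannian Schwarzschild-de Sitter metric. Property (3) is what makes a realization in codimension two possible. For the Schwarzschild metrics such realizations are known; see \cite{DOV22}.

\begin{lem}\label{handle}
Let $a\geq1$, $b\geq2$ and $0<\beta<1$. There are $T>0$, a smooth odd function $f$ and a smooth positive even function $h$ on $[-T,T]$ such that:
\begin{itemize}
\item[$(1)$] $f'(0)=1$, both $f'$ and $h'$ are positive on $(0,T]$, and $h'(T)>\beta$;
\item[$(2)$] the smooth metric \eqref{warp} on $D^{a+1}\times S^b$, where $0\leq t\leq T$, has $\Ric>0$;
\item[$(3)$] $1-f'^2-h'^2=t^2E(t)$ for a smooth positive even function $E$.
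\end{itemize}
\end{lem}
\begin{proof}
If $a=1$, let $\alpha=b-1$. If $a\geq2$, choose $\alpha>0$ with
\begin{equation}\label{alpha}
\frac ba-1<\alpha<\frac{2(b-1)}{a+1}.
\end{equation}
This is possible because the upper bound is positive and exceeds the lower one by $\frac{(a-1)(a+b)}{a(a+1)}$.
Fix $y_1>1$ with $1-y_1^{-\alpha}>\beta^2$. For small $\lambda\geq0$ set
$$V(y)=1-(1-\lambda)y^{-\alpha}-\lambda y^2,\qquad W(y)=1-V(y)-\frac{V'(y)^2}{V'(1)^2}.$$
Then $V(1)=W(1)=0$, and $W(y)=y^{-\alpha}-y^{-2\alpha-2}$ when $\lambda=0$. By continuity, for all sufficiently small $\lambda$ we have $V(y_1)>\beta^2$, and both $V'$ and $W(y)/(y-1)$ are positive on $[1,y_1]$. We take $\lambda=0$ if $a\geq2$, and a sufficiently small $\lambda>0$ if $a=1$.

Let $h$ solve $h''=\frac12V'(h)$ with $h(0)=1$ and $h'(0)=0$. Then $h'^2=V(h)$, and $h$ increases to $y_1$ at some time $T$. Put $f=2h'/V'(1)$, so that $f'=V'(h)/V'(1)$. This gives (1). It also gives (3), since $1-f'^2-h'^2=W(h)$ and $(h-1)/t^2$ is smooth and positive.

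For (2), observe that
$$\frac{f''}{f}=\frac{V''(h)}2,\qquad \frac{h''}{h}=\frac{f'h'}{fh}=\frac{V'(h)}{2h}.$$
When $a=1$, substitution in \eqref{Ricwarp} yields $R_0=R_1=R_2=(b+1)\lambda>0$. When $a\geq2$, it yields
$$R_0=\frac\alpha2\big(a(\alpha+1)-b\big)h^{-\alpha-2},\qquad R_2=\Big(b-1-\frac{(a+1)\alpha}2\Big)h^{-\alpha-2},$$
and both are positive by \eqref{alpha}. Cauchy's mean value theorem shows that
$$\frac{1-f'^2}{f^2}=\frac{\alpha^2}4\cdot\frac{1-h^{-2\alpha-2}}{1-h^{-\alpha}}\geq\frac{\alpha(\alpha+1)}2h^{-\alpha-2}=-\frac{f''}f,$$
so $R_1\geq R_0$. These bounds extend to $t=0$ by continuity.
\end{proof}

The second lemma is the doubly warped case of Perelman's gluing principle \cite{Pe97}. We include the proof because the first derivatives have to be controlled as well.

\begin{lem}\label{smoothing}
Let $f,h$ be positive continuous functions near $T$, smooth up to $T$ from either side, with $f'(T+)<f'(T-)$ and $h'(T+)<h'(T-)$. Suppose that
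\begin{equation}\label{openconds}
R_0,R_1,R_2>0,\qquad h'>0,\qquad f'^2+h'^2<1
\end{equation}
hold on both sides up to $T$. Then $f$ and $h$ can be altered in an arbitrarily small neighborhood of $T$ so that they become smooth and still satisfy \eqref{openconds}.
\end{lem}
\begin{proof}
On $[T-\delta,T+\delta]$, replace each function by the cubic polynomial with the same values and first derivatives at the endpoints. On this interval
$$f''=\frac{f'(T+)-f'(T-)}{2\delta}+O(1),\qquad h''=\frac{h'(T+)-h'(T-)}{2\delta}+O(1),$$
while $(f',h')$ stays within $O(\delta)$ of the segment joining its two original one-sided limits at $T$. The last two conditions in \eqref{openconds} define an open convex set, so they hold for small $\delta$. The first holds too, because the second derivatives dominate in \eqref{Ricwarp}.

The functions are now $C^1$ and piecewise smooth. Mollifying near $T\pm\delta$ changes their values and first derivatives arbitrarily little. Up to an arbitrarily small error, it replaces $(f'',h'')$ by convex combinations of its one-sided limits. As \eqref{Ricwarp} is affine in $(f'',h'')$, all the inequalities persist.
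\end{proof}

We turn to the lemmas needed for Theorem \ref{ThmA}. For $m\geq1$ we write
$$u=(u_0,u')\in\R\times\R^m,\qquad s=|u|,\qquad \omega=(\omega_0,\omega')=u/s\in S^m,$$
and for $z\in\CC^k$ we put $q(z)=z_1^2+\cdots+z_k^2$.
A smooth function $\zeta:S^m\rightarrow\CC$ is called \emph{regular} if $0$ is a regular value.
Given $s_0>0$, a pair of smooth functions $Z:\R^{m+1}\rightarrow\CC$ and $U:\R^{m+1}\rightarrow[0,\infty)$ is called \emph{$s_0$-admissible} if
\begin{itemize}
\item[(i)] $|Z|+U<1$ for $s\leq s_0$;
\item[(ii)] $Z=s\zeta(\omega)$ and $U=s^2\gamma(\omega)$ for $s\geq s_0$, where $\zeta$ is regular and $|\zeta|+\gamma>0$.
\end{itemize}

\begin{lem}\label{level}
If $(Z,U)$ is $s_0$-admissible and $k\geq2$, then
$$M_k(Z,U):=\big\{(z,u)\in\CC^k\times\R^{m+1}:\ q(z)=Z(u),\ |z|^2+U(u)=1\big\}$$
is a compact smooth manifold of dimension $2k+m-2$. Its diffeomorphism type is constant along smooth paths of $s_0$-admissible pairs.
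\end{lem}
\begin{proof}
Since $|q(z)|\leq|z|^2$, we have $|Z|+U\leq1$ on $M_k(Z,U)$. By (ii) this set is compact, and it is uniformly bounded along a path of admissible pairs. In view of Ehresmann's theorem, it suffices to show that the three real defining equations are independent at each of its points.

The pair $(q(z),|z|^2)$ is obtained from the Gram matrix of $\operatorname{Re}z$ and $\operatorname{Im}z$ by a linear isomorphism. If $|q(z)|<|z|^2$, these two vectors are independent, so $z\mapsto(q(z),|z|^2)$ is a submersion at $z$ and we are done.

Otherwise $|Z|+U=1$, and hence $s>s_0$. The differential of $q-Z$ maps onto $\CC$, because $dq$ does if $z\neq0$, and $dZ$ does if $z=0$, by the regularity of $\zeta$. The vector $(z,2u)$ lies in its kernel, and the derivative of $|z|^2+U$ along this vector is $2|z|^2+4U>0$.
\end{proof}

We shall reach codimension two by forgetting the coordinate $u_0$. For this we need $\partial Z/\partial u_0\neq0$. If $Z=s\zeta(\omega)$, that derivative equals
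$$\cD\zeta:=\omega_0\zeta+d\zeta(\nabla\omega_0),$$
where $\nabla$ is the gradient on $S^m$. Note that $|\nabla\omega_0|^2=1-\omega_0^2$, and therefore $\cD\omega_0=1$.
The next lemma is close to the directed embedding theorem of Gromov \cite{Gr86} and the compression theorem of Rourke-Sanderson \cite{RS01}. We prove it directly by a single corrugation, a technique which goes back to Kuiper \cite{Ku55}.

\begin{lem}\label{corrugation}
Let $\zeta:S^m\rightarrow\CC$ be regular. After an orthogonal change of coordinates, there is a smooth family $\eta_t:S^m\rightarrow\CC$, $t\in\R$, such that:
\begin{itemize}
\item[$(1)$] $\eta_t=\omega_0$ for $t\leq0$, and $\eta_t=\eta_1$ for $t\geq1$;
\item[$(2)$] $\cD\eta_t$ vanishes nowhere, for every $t$;
\item[$(3)$] $\eta_1$ is regular and is joined to $\zeta$ by a smooth path of regular functions.
\end{itemize}
\end{lem}
\begin{proof}
Let $Y=\zeta^{-1}(0)$, a possibly empty submanifold of codimension two. For a generic choice of the $u_0$-axis, the poles $\omega_0=\pm1$ do not lie on $Y$, and $\omega_0|_Y$ has finitely many critical points. Let $K$ consist of these critical points and the two poles.

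At a pole, $\cD\zeta=\pm\zeta\neq0$. At a critical point of $\omega_0|_Y$, the vector $\nabla\omega_0$ is nonzero and normal to $Y$, so again $\cD\zeta\neq0$. Moreover, $\cD(e^g\zeta)=e^g\cD\zeta$ on $K$ for every smooth $g:S^m\rightarrow\CC$. The functions $e^{\lambda g}\zeta$, $0\leq\lambda\leq1$, are regular with zero set $Y$. We may therefore assume that
$$\cD\zeta=1\quad\mbox{on}\ K.$$

The Bessel function $J(\alpha)=\frac1{2\pi}\int_0^{2\pi}e^{i\alpha\cos\theta}d\theta$ decreases from $1$ to $0$ on $[0,\alpha_*]$, where $\alpha_*$ is its first positive zero. For $0\leq\alpha<\alpha_*$, the function
$$\Psi(\alpha,\theta)=\int_0^\theta\Big(\frac{e^{i\alpha\cos\vartheta}}{J(\alpha)}-1\Big)d\vartheta$$
is smooth and $2\pi$-periodic in $\theta$, and $\Psi(0,\theta)=0$.
Choose $\bar\alpha\in[0,\alpha_*)$ with $1/J(\bar\alpha)\geq1+\max|\cD\zeta-1|$. Choose also a smooth $\chi:[0,\infty)\rightarrow[0,1]$ equal to $0$ on $[0,\frac14]$ and to $1$ on $[\frac12,\infty)$. For $0\leq t\leq1$, put
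$$\alpha_t=\bar\alpha\,\chi\big(t|\cD\zeta-1|\big).$$
This function is smooth in $(t,\omega)$. It vanishes for $t=0$, and it vanishes for all $t$ on a fixed open neighborhood $O$ of $K$. Furthermore,
\begin{equation}\label{margin}
\frac1{J(\alpha_t)}\geq t|\cD\zeta-1|+\frac12.
\end{equation}
For a large number $L$, define
$$\eta_t=(1-t)\omega_0+t\zeta+\frac{\Psi(\alpha_t,L\omega_0)}{L(1-\omega_0^2)},$$
where the last term is understood to be zero on $O$. Then $\eta_0=\omega_0$ and, uniformly in $(t,\omega)$,
$$\cD\eta_t=t(\cD\zeta-1)+\frac{e^{i\alpha_t\cos L\omega_0}}{J(\alpha_t)}+O(L^{-1}).$$
By \eqref{margin}, this never vanishes when $L$ is large.

To prove (3), consider $\zeta^\lambda=\zeta+\lambda(\eta_1-\zeta)$ for $0\leq\lambda\leq1$. On $O$ it coincides with $\zeta$. Outside $O$ we have
$$\zeta^\lambda=\zeta+O(L^{-1}),\qquad d\zeta^\lambda|_{\ker d\omega_0}=d\zeta|_{\ker d\omega_0}+O(L^{-1}).$$
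On the compact set $Y\setminus O$ the function $\omega_0|_Y$ has no critical point, so $d\zeta$ maps $\ker d\omega_0$ onto $\CC$ there. As $L\rightarrow\infty$, the zeros of $\zeta^\lambda$ outside $O$ approach $Y\setminus O$. Hence every $\zeta^\lambda$ is regular for large $L$.
Finally, we obtain (1) by composing $t$ with a smooth step function.
\end{proof}

We now come to the curvature estimate. Fix a family $\eta_t$ as in Lemma \ref{corrugation}, and a number $s_0>0$ with
\begin{equation}\label{s0}
s_0\max_{t,\omega}|\eta_t(\omega)|+2s_0^2<1.
\end{equation}
For $0<\eps\leq1$, we run through the family slowly on a logarithmic scale by setting
\begin{equation}\label{Zeps}
Z_\eps(u)=s\,\eta_{\tau}(\omega),\qquad \tau=1+\eps\log(s/s_0).
\end{equation}
Then $Z_\eps=u_0$ for $s\leq s_0e^{-1/\eps}$, so $Z_\eps$ is smooth on $\R^{m+1}$, and $Z_\eps=s\eta_1(\omega)$ for $s\geq s_0$. Since $\eta_1=\pm\cD\eta_1\neq0$ at the poles, the pair $(Z_\eps,2|u'|^2)$ is $s_0$-admissible.

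\begin{lem}\label{estimate}
There are constants $C$ and $k_0$, depending only on the family $\eta_t$ and on $s_0$, with the following property. If $k\geq k_0$, $n=2k+m-2$ and $\eps=4/\log n$, then
$$x:M_k(Z_\eps,2|u'|^2)\rightarrow\CC^k\times\R^m=\R^{n+2},\qquad x(z,u)=(z,u'),$$
is an immersion satisfying \eqref{pinch}.
\end{lem}
\begin{proof}
In this proof $c$ and $C$ denote positive constants independent of $k$ and $\eps$. We take $k$ large, so that $\eps$ is small, and we put $\Lambda=e^{1/\eps}=n^{1/4}$. Bilinear forms are measured in the operator norm, and a dot denotes $\partial/\partial t$.

Step (1): an auxiliary hypersurface.
Define $\Gamma:\R^{m+1}\rightarrow\CC\times\R^m$ by $\Gamma(u)=(Z_\eps(u),u')$. From \eqref{Zeps} we get
$$\frac{\partial Z_\eps}{\partial u_0}=\cD\eta_\tau+\eps\omega_0\dot\eta_\tau,\qquad |dZ_\eps|\leq C,\qquad |\nabla^2Z_\eps|\leq\frac Cs.$$
By Lemma \ref{corrugation}, $|\partial Z_\eps/\partial u_0|\geq c$. Consequently $|d\Gamma(X)|\geq c|X|$ for all $X$, and $\Gamma$ is an immersed hypersurface. It is flat for $s\leq s_0/\Lambda$, so its second fundamental form satisfies
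\begin{equation}\label{IIGamma}
|\II_\Gamma|\leq C\min\{s^{-1},\Lambda\}.
\end{equation}
Let $(\nu,\mu)\in\CC\times\R^m$ be a unit normal of $\Gamma$, and let $e=\langle\Gamma,(\nu,\mu)\rangle$ be its support function. The vector $d\Gamma_u(u)=\Gamma(u)+(\eps s\dot\eta_\tau,0)$ is tangent to $\Gamma$, and $\dot\eta_\tau=0$ for $s\geq s_0$. Hence
\begin{equation}\label{support}
|e|\leq C\eps\min\{s,1\}.
\end{equation}

Step (2): the normal space of $x$.
On $M=M_k(Z_\eps,2|u'|^2)$ we have $\Gamma(u)=(q(z),u')$. A tangent vector annihilated by $dx$ therefore has zero $z$-component, and its $u$-component is annihilated by $d\Gamma$. Thus $x$ is an immersion.

Near a given point of $M$, let $\phi$ be the signed distance to the corresponding sheet of $\Gamma$. The functions
$$F(z,w)=\phi(q(z),w),\qquad G(z,w)=\tfrac12\big(|z|^2+2|w|^2-1\big)$$
on $\CC^k\times\R^m$ vanish along $x$. Along $x$ their gradients are $\nabla F=(2\nu\bar z,\mu)$ and $\nabla G=(z,2w)$, so that
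\begin{equation}\label{Gram}
|\nabla F|^2=4|\nu|^2|z|^2+|\mu|^2,\qquad |\nabla G|^2=2-|z|^2,\qquad \langle\nabla F,\nabla G\rangle=2e.
\end{equation}
The last identity is the reason for the coefficient $2$ in $U=2|u'|^2$.

We claim that $|\nabla F|\geq c$. For $s\leq s_0$ this follows from $|z|^2\geq1-2s_0^2>0$. For $s\geq s_0$, the expression $4|\nu|^2(1-2|u'|^2)+|\mu|^2$ is a continuous function on the compact set
$$\{u:\ s\geq s_0,\ s|\eta_1(\omega)|+2|u'|^2\leq1\},$$
and neither the function nor the set depends on $k$ or $\eps$. At a zero we would have $\mu=0$ and $2|u'|^2=1$, hence $\eta_1(\omega)=0$. But $\mu=0$ means that $dZ_\eps$ is not onto, which contradicts the regularity of $\eta_1$. This proves the claim.

By the claim, \eqref{support} and \eqref{Gram}, the vectors $\nabla F$ and $\nabla G$ form a basis of the normal space, and their Gram matrix and its inverse are bounded by $C$.

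Step (3): the second fundamental form.
For $X=(X_z,X_w)\in\CC^k\times\R^m$, put $\hat X=(dq_z(X_z),X_w)$, so that $|\hat X|\leq2|X|$. Then
\begin{equation}\label{Hess}
\begin{aligned}
\nabla^2G(X,X)&=|X_z|^2+2|X_w|^2,\\
\nabla^2F(X,X)&=2\operatorname{Re}\big(\bar\nu q(X_z)\big)+\nabla^2\phi(\hat X,\hat X).
\end{aligned}
\end{equation}
The first term of $\nabla^2F$ is trace-free and has norm at most $2$. The second has rank at most $m+2$ and norm at most $4|\II_\Gamma|$. It follows from \eqref{IIGamma} and \eqref{support} that
\begin{equation}\label{Hessbounds}
|\nabla^2F|\leq C\Lambda,\qquad |\Delta F|\leq C\Lambda,\qquad |e|\,|\nabla^2F|\leq C\eps.
\end{equation}
For $X$ tangent to $M$, we have
\begin{equation}\label{IIx}
\langle\II(X,X),\nabla F\rangle=-\nabla^2F(X,X),\qquad\langle\II(X,X),\nabla G\rangle=-\nabla^2G(X,X).
\end{equation}
Hence $|A_1|,|A_2|\leq C\Lambda$.
The trace of a bilinear form on the tangent space differs from its trace on $\R^{n+2}$ by at most twice its norm. As $\Delta G=n+m+2$, taking traces in \eqref{IIx} gives
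$$|\langle\cH,\nabla F\rangle|\leq\frac{C\Lambda}n,\qquad|\langle\cH,\nabla G\rangle+1|\leq\frac Cn.$$
Consider the normal vector
$$\xi=\nabla G-\frac{2e}{|\nabla F|^2}\nabla F.$$
By \eqref{Gram}, it satisfies $\langle\xi,\nabla F\rangle=0$ and $\langle\xi,\nabla G\rangle=|\xi|^2$, and $\frac12\leq|\xi|^2\leq2$. Therefore
\begin{equation}\label{Happrox}
\Big|\cH+\frac{\xi}{|\xi|^2}\Big|\leq\frac{C\Lambda}n.
\end{equation}

Step (4): the Ricci curvature.
For a unit tangent vector $X$, formulas \eqref{Hess}, \eqref{Hessbounds} and \eqref{IIx} yield
$$-\langle\II(X,X),\xi\rangle=\nabla^2G(X,X)-\frac{2e}{|\nabla F|^2}\nabla^2F(X,X)\geq1-C\eps.$$
Inserting this and \eqref{Happrox} in \eqref{Gauss}, we obtain
$$\Ric(X,X)\geq\frac{n(1-C\eps)}{|\xi|^2}-C\Lambda^2\geq\frac{n}{|\xi|^2}\Big(1-\frac{C}{\log n}\Big),$$
since $\Lambda^2=\sqrt n$ and $\eps=4/\log n$.
On the other hand, \eqref{Happrox} shows that $|\xi|^2H^2=1+O(n^{-3/4})$. After enlarging $C$ and then $k_0$, we arrive at \eqref{pinch}.
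\end{proof}

\section{Proof of Theorems}\label{sec3}

\subsection{Proof of Theorem \ref{ThmA}}
\begin{proof}
Let $m=2r-1$ and identify $\R^{m+1}$ with $\CC^r$. Put $P(v)=-\sum_iv_i^{d_i}$ and $\zeta=P|_{S^m}$. At a zero of $\zeta$, the differential $dP$ is onto and annihilates the vector $(v_1/d_1,\cdots,v_r/d_r)$, which is transverse to $S^m$. Hence $\zeta$ is regular.

Lemma \ref{corrugation} provides orthonormal coordinates $(u_0,u')$, a family $\eta_t$, and a smooth path $\zeta^\lambda$ of regular functions from $\zeta$ to $\eta_1$. Let $B\geq1$ bound all $|\eta_t|$ and $|\zeta^\lambda|$, and fix $s_0>0$ with $Bs_0+2s_0^2<1$. Then \eqref{s0} holds, and none of these choices depends on $k$.
By Lemma \ref{estimate}, for all large $k$ the immersion $x$ of $M=M_k(Z_\eps,2|u'|^2)$ satisfies \eqref{pinch}.

We first turn $x$ into an embedding. Its image lies on the ellipsoid $|z|^2+2|w|^2=1$, which meets each ray from the origin exactly once. For small $\theta>0$, define
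$$x_\theta(z,u)=(1+\theta u_0)(z,u').$$
The point $x_\theta(z,u)$ determines both $(z,u')$ and $u_0$, so $x_\theta$ is injective. For fixed $k$, the maps $x_\theta$ converge smoothly to $x$ as $\theta\rightarrow0$. Since $M$ is compact and \eqref{pinch} is strict, $x_\theta$ is an embedding satisfying \eqref{pinch} once $\theta$ is small enough.

It remains to identify $M$. Choose smooth functions $\psi_i$ on $[0,\infty)$ with $\psi_i'>0$, such that $\psi_i(s)=s$ near $0$ and $\psi_i(s)=s^{1/d_i}$ for $s\geq s_0$. Define
$$\Phi(sy)=\big(\psi_1(s)y_1,\cdots,\psi_r(s)y_r\big),\qquad y\in\CC^r,\ |y|=1.$$
For $v\neq0$, the equation $\sum_i|v_i|^2/\psi_i(s)^2=1$ has a unique solution $s(v)>0$. It is a smooth function of $|v_1|^2,\cdots,|v_r|^2$ with positive partial derivatives. Thus $\Phi$ is a diffeomorphism of $\CC^r$, equal to the identity near $0$.
We have $P\circ\Phi=s\zeta$ for $s\geq s_0$, and $|P\circ\Phi|\leq s_0$ for $s\leq s_0$.

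Let $\chi(s)$ be a smooth function with values in $[0,1]$, vanishing near $0$ and equal to $1$ for $s\geq s_0$. Consider the pairs
$$(P\circ\Phi,s^2),\qquad(\chi s\zeta,s^2),\qquad(\chi s\eta_1,s^2),\qquad(Z_\eps,2|u'|^2).$$
Join the first two and the last two by linear interpolation, and the middle two by $(\chi s\zeta^\lambda,s^2)$. Along these paths, condition (ii) holds, and $|Z|+U\leq Bs_0+2s_0^2<1$ for $s\leq s_0$. By Lemma \ref{level}, $M$ is diffeomorphic to $M_k(P\circ\Phi,s^2)$.

The map $(z,u)\mapsto(z,\Phi(u))$ carries the latter onto the level set $|z|^2+s(v)^2=1$ in the punctured variety $\{q(z)=P(v)\}\setminus\{0\}$. The group $\R_+$ acts on this variety by
$$\lambda\cdot(z,v)=\big(\lambda^{1/2}z,\lambda^{1/d_1}v_1,\cdots,\lambda^{1/d_r}v_r\big).$$
Along every orbit, both $|z|^2+s(v)^2$ and $|z|^2+|v|^2$ increase from $0$ to $\infty$ with positive derivative. Sliding along the orbits gives a diffeomorphism between their unit level sets. Hence $M$ is diffeomorphic to $\Sigma_k(d_1,\cdots,d_r)$.
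\end{proof}

\subsection{Proof of Corollary \ref{CorA}}
\begin{proof}
Clearly (1) implies (2). A homotopy $n$-sphere embedded in $\R^{n+2}$ bounds a Seifert hypersurface, which is parallelizable, so it represents an element of the group $bP_{n+1}$. This group is trivial for even $n$ by Kervaire-Milnor \cite{KM63}. Thus (2) implies (3).

For odd $k\geq3$, Brieskorn \cite{Br66} proved that $\Sigma_k(3,5)$ is the Milnor sphere of dimension $2k+1\equiv3\pmod4$, and that $\Sigma_k(3)$ is the Kervaire sphere of dimension $2k-1\equiv1\pmod4$. The former is exotic in all dimensions $n\geq7$ by \cite{KM63}. The latter is exotic in all dimensions $n>125$ by Hill-Hopkins-Ravenel \cite{HHR16}. Applying Theorem \ref{ThmA} to the two exponent lists $(3,5)$ and $(3)$, we see that (3) implies (1).
\end{proof}

\subsection{Proof of Theorem \ref{ThmB}}
\begin{proof}
Put $a=p-1\geq1$ and $b=n-p\geq2$, and write $\R^{n+2}=\R^{a+1}\times\R^{b+2}$. Choose distinct points $p_0,\cdots,p_\ell$ on the unit sphere $S^{b+1}\subset\R^{b+2}$, and let $r_i$ be the spherical distance from $p_i$. We shall perform surgery on $S^a\times S^{b+1}$ along the spheres $S^a\times\{p_i\}$.

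First we prepare the part away from the surgeries. Let $g$ be a function on $(0,\pi]$ with
$$g'(r)=(\sin r)^{-b}\int_r^\pi(\sin\vartheta)^b\,d\vartheta.$$
Then $g(r_i)$ is smooth on $S^{b+1}\setminus\{p_i\}$, has Laplacian $-1$, and tends to $-\infty$ at $p_i$.
Let $\widetilde{\min}$ be the convolution of $\min\{y_0,\cdots,y_\ell\}$ with a product of even mollifiers supported in $[-\frac12,\frac12]$. It is smooth and concave, and its partial derivatives are nonnegative with sum $1$. It equals $y_i$ whenever $y_i\leq y_j-1$ for all $j\neq i$.
Consequently
$$\varphi=\widetilde{\min}\big(g(r_0),\cdots,g(r_\ell)\big)$$
satisfies $\Delta\varphi\leq-1$. Fix $0<\rho<\frac\pi4$ so small that the balls $\{r_i\leq2\rho\}$ are disjoint and $\varphi=g(r_i)$ on the $i$-th of them. Adding a constant to $g$, we may assume that $g(\rho)=0$. Let $Q$ be the complement in $S^{b+1}$ of the balls $\{r_i<\rho\}$.

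Apply Lemma \ref{handle} with $\beta=\cos\rho$, and rescale the resulting metric so that $h(T)=\sin\rho$. Properties (1)--(3) are unaffected. Put $f_0=f(T)$. For small $\lambda>0$, let $F=f_0+\lambda\varphi$, and embed $S^a\times Q$ by
\begin{equation}\label{outer}
(\omega,y)\mapsto(F(y)\omega,y).
\end{equation}
The induced metric is the warped product $g_\lambda+F^2ds_a^2$, where $g_\lambda=ds_{b+1}^2+\lambda^2d\varphi^2$. Its Ricci tensor has no mixed terms. On $TQ$ it tends to that of the round sphere as $\lambda\rightarrow0$. Along $S^a$ its eigenvalue is
$$-\frac{\lambda\Delta_{g_\lambda}\varphi}{F}+(a-1)\frac{1-|dF|^2_{g_\lambda}}{F^2}.$$
Hence \eqref{outer} has $\Ric>0$ for all sufficiently small $\lambda>0$.

Next we attach the handles. On the collar $\rho\leq r_i<2\rho$, the map \eqref{outer} has the form
\begin{equation}\label{profile}
(t,\omega,\theta)\mapsto\big(f(t)\omega,\ h(t)\theta+\sigma(t)p_i\big),\qquad\theta\in S^b\subset p_i^\perp,
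\end{equation}
where $(f,h,\sigma)=(f_0+\lambda g(r_i),\sin r_i,\cos r_i)$. Here $t$ is the arc length of this curve, with $t=T$ at $r_i=\rho$. The induced metric is \eqref{warp}, and \eqref{openconds} holds because $f'^2+h'^2=1-\sigma'^2$ and $\sigma'<0$.

Extend $f$ and $h$ to $[0,T]$ by the functions from Lemma \ref{handle}. The extensions are continuous, and for small $\lambda$ we have
$$h'(T+)\leq\cos\rho<h'(T-),\qquad f'(T+)\leq\lambda g'(\rho)<f'(T-).$$
Smooth them near $T$ by Lemma \ref{smoothing}. Now define $\sigma$ on the whole interval by
$$\sigma'=-\sqrt{1-f'^2-h'^2},$$
with the constant of integration chosen so that $\sigma$ is unchanged near the outer end of the collar. By Lemma \ref{handle} (3), $\sigma'=-t\sqrt{E(t)}$ near $t=0$, so $\sigma$ extends to a smooth even function there. Since $f$ is odd and $h$ is even, \eqref{profile} defines a smooth map on $D^{a+1}\times S^b$. It induces the metric \eqref{warp}, which has $\Ric>0$, and it agrees with \eqref{outer} near the outer end of the collar. Doing this for each $i$, we obtain a compact immersed submanifold $M$ with $\Ric>0$.

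To see that $M$ is embedded, note that $h$ is increasing while $\sigma$ is positive and decreasing. So the angle between $p_i$ and the second component of \eqref{profile} increases strictly with $t$ and stays below $2\rho$. Thus each handle together with its collar is embedded, and it is disjoint from the other handles and from the rest of \eqref{outer}.

Finally, the gluing maps are the standard ones, so
$$M\cong(S^a\times Q)\cup(D^{a+1}\times\partial Q)=\partial(D^{a+1}\times Q).$$
The manifold $Q$ is a $(b+1)$-sphere with $\ell+1$ open balls removed, and hence a boundary connected sum of $\ell$ copies of $S^b\times[0,1]$. Therefore $M$ is the connected sum of $\ell$ copies of $\partial(D^{a+2}\times S^b)=S^p\times S^{n-p}$.
\end{proof}

\subsection{Proof of Corollary \ref{CorB}}
\begin{proof}
The round sphere and Theorem \ref{ThmB} give one implication. Conversely, let $M^4$ be compact, simply connected and immersed in $\R^6$ with $\Ric>0$. By \eqref{Gauss}, $\cH$ vanishes nowhere. The normal bundle is then an orientable plane bundle with a nowhere vanishing section, so it is trivial. It follows that $w_2(M)=0$ and $p_1(M)=0$. Thus the intersection form of $M$ is even and has signature zero, which makes it a possibly empty sum of hyperbolic planes. By Freedman's theorem \cite{Fr82}, $M$ is homeomorphic to $S^4$ or to a connected sum of copies of $S^2\times S^2$.
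\end{proof}

\begin{thebibliography}{99}

\bibitem{An90} M. T. Anderson, \emph{Short geodesics and gravitational instantons}, J. Differential Geom. \textbf{31} (1990), 265--275.

\bibitem{BM80} Y. Y. Baldin and F. Mercuri, \emph{Isometric immersions in codimension two with non-negative curvature}, Math. Z. \textbf{173} (1980), 111--117.

\bibitem{BW08} C. B\"ohm and B. Wilking, \emph{Manifolds with positive curvature operators are space forms}, Ann. of Math. (2) \textbf{167} (2008), 1079--1097.

\bibitem{BGN03} C. P. Boyer, K. Galicki and M. Nakamaye, \emph{Sasakian geometry, homotopy spheres and positive Ricci curvature}, Topology \textbf{42} (2003), 981--1002.

\bibitem{Br66} E. Brieskorn, \emph{Beispiele zur Differentialtopologie von Singularit\"aten}, Invent. Math. \textbf{2} (1966), 1--14.

\bibitem{DOV22} M. Dajczer, C.-R. Onti and Th. Vlachos, \emph{A class of Einstein submanifolds of Euclidean space}, J. Geom. Anal. \textbf{32} (2022).

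\bibitem{DV23} M. Dajczer and Th. Vlachos, \emph{Ricci pinched compact submanifolds in space forms}, arXiv:2310.19021.

\bibitem{FZ16} L. A. Florit and W. Ziller, \emph{Nonnegatively curved Euclidean submanifolds in codimension two}, Comment. Math. Helv. \textbf{91} (2016), 629--651.

\bibitem{Fr82} M. H. Freedman, \emph{The topology of four-dimensional manifolds}, J. Differential Geom. \textbf{17} (1982), 357--453.

\bibitem{Gr86} M. Gromov, \emph{Partial Differential Relations}, Springer-Verlag, Berlin, 1986.

\bibitem{He75} H. Hern\'andez-Andrade, \emph{A class of compact manifolds with positive Ricci curvature}, Proc. Sympos. Pure Math. \textbf{27}, Part 1, Amer. Math. Soc., 1975, 73--87.

\bibitem{HHR16} M. A. Hill, M. J. Hopkins and D. C. Ravenel, \emph{On the nonexistence of elements of Kervaire invariant one}, Ann. of Math. (2) \textbf{184} (2016), 1--262.

\bibitem{KM63} M. A. Kervaire and J. W. Milnor, \emph{Groups of homotopy spheres: I}, Ann. of Math. (2) \textbf{77} (1963), 504--537.

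\bibitem{Ku55} N. H. Kuiper, \emph{On $C^1$-isometric imbeddings. I, II}, Indag. Math. \textbf{17} (1955), 545--556, 683--689.

\bibitem{Mo78} J. D. Moore, \emph{Codimension two submanifolds of positive curvature}, Proc. Amer. Math. Soc. \textbf{70} (1978), 72--74.

\bibitem{Pe97} G. Perelman, \emph{Construction of manifolds of positive Ricci curvature with big volume and large Betti numbers}, in: Comparison Geometry, Math. Sci. Res. Inst. Publ. \textbf{30}, Cambridge Univ. Press, 1997, 157--163.

\bibitem{RS01} C. Rourke and B. Sanderson, \emph{The compression theorem I}, Geom. Topol. \textbf{5} (2001), 399--429.

\bibitem{SY91} J.-P. Sha and D. Yang, \emph{Positive Ricci curvature on the connected sums of $S^n\times S^m$}, J. Differential Geom. \textbf{33} (1991), 127--137.

\bibitem{We70} A. Weinstein, \emph{Positively curved $n$-manifolds in $\R^{n+2}$}, J. Differential Geom. \textbf{4} (1970), 1--4.

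\bibitem{Wr97} D. Wraith, \emph{Exotic spheres with positive Ricci curvature}, J. Differential Geom. \textbf{45} (1997), 638--649.

\bibitem{XG13} H. W. Xu and J. R. Gu, \emph{Geometric, topological and differentiable rigidity of submanifolds in space forms}, Geom. Funct. Anal. \textbf{23} (2013), 1684--1703.

\end{thebibliography}

\end{document}
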